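\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathtt{N}}
\newcommand{\T}{\mathtt{T}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\cx}{cx}

\begin{document}

\title{Representation type of fibres of non-singular orders\\
and of restricted rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list, in every characteristic, the tame algebras which can occur as blocks of a fibre of
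a non-singular order. Using this list we determine the representation type of all blocks of
the restricted rational Cherednik algebras, for all complex reflection groups and all
parameters.
\end{abstract}

\section{The results}\label{s1}

Let $\Bbbk$ be an algebraically closed field, let $R=\Bbbk[[t_1,\dots,t_d]]$, and let $\m$
be the maximal ideal of $R$. A {\em non-singular order} of dimension $d$ is an $R$-algebra
$\Lambda$ which is free of finite rank over $R$ and has global dimension $d$. Its {\em fibre}
is the finite-dimensional algebra $\Lambda/\m\Lambda$. Suppose that an algebra $H$ of global
dimension at most $d$ is a finitely generated projective module over a central polynomial
subalgebra $P$ in $d$ variables. Then $H/\mathfrak{p}H$ is such a fibre for every maximal
ideal $\mathfrak{p}$ of $P$, as one sees by completing at $\mathfrak{p}$. Commutative artinian
complete intersections, reduced enveloping algebras of restricted Lie algebras, central
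reductions of graded Hecke algebras and reduced rational Cherednik algebras are all fibres of
non-singular orders.

To describe the tame fibres we need some notation. Let $I$ be a finite set with a permutation
$\pi$ and an involution $\iota$. For $p\in I$ set $V_p=\Bbbk$ if $\iota p\neq p$, and
$V_p=\Bbbk^2$ if $\iota p=p$. Composition of maps makes
\begin{displaymath}
\widetilde{\N}=\prod_{m\geq 0}\,\bigoplus_{p\in I}\Hom_{\Bbbk}(V_p,V_{\pi^mp})
\end{displaymath}
into a hereditary order, Morita equivalent to the completed path algebra of the quiver with
arrows $p\to\pi p$. Let $\N=\N(I,\pi,\iota)$ be the subalgebra of those elements whose
component $(u_p)$ of degree $0$ has $u_p=u_{\iota p}$ for $\iota p\neq p$, and $u_p$ diagonal
for $\iota p=p$. This is a nodal order in the sense of \cite{Dr3,BD}. For a $\pi$-orbit
$\Theta$ let $\omega_\Theta$ be the sum of the identity maps of the $V_p$, $p\in\Theta$, placed
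in degree $|\Theta|$. The center of $\widetilde{\N}$ is $\prod_\Theta\Bbbk[[\omega_\Theta]]$.
We define three series of algebras, in which $n$, $a$, $b$ are positive integers.
\begin{enumerate}[(I)]
\item\label{ser1} $I=\Z/n\times\{\pm\}$, $\pi(p,\pm)=(p\pm1,\pm)$, $\iota(p,\pm)=(p,\mp)$, and
$\T_1(n;a,b)=\N/(\omega_+^a+\omega_-^b)$, where $na\geq2$ and $nb\geq 2$.
\item\label{ser2} $I=\Z/n$, $\pi p=p+1$, $\iota p=\kappa-p$ with $\kappa\in\{0,1\}$, and
$\T_2(n,\kappa;a)=\N/(\omega^a)$, where $na\geq 2$.
\item\label{ser3} $I=\Z/4$, $\pi p=p+1$, $\iota p=p+2$, and $\T_3(a)=\N/(\omega^a)$.
\end{enumerate}
For instance, $\T_1(n;a,b)$ is the path algebra of the quiver with vertices $p\in\Z/n$ and
arrows $u:p\to p+1$ and $v:p+1\to p$, modulo the relations $uv=vu=u^{na}+v^{nb}=0$.
We write $\cx B$ for the complexity of $B$, that is the rate of growth of the minimal
projective resolution of $B/\rad B$. Tame algebras are understood to be of infinite type.

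\begin{theorem}\label{tmain}
Let $B$ be a block of the fibre of a non-singular order.
\begin{enumerate}[(1)]
\item\label{tm1} $B$ is of finite type if and only if $\cx B\leq1$, and if and only if $B$ is a
Nakayama algebra.
\item\label{tm2} The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $B$ is tame;
\item $\cx B=2$ and $B/\rad^3B$ is not wild;
\item $B$ is Morita equivalent to $\T_1(n;a,b)$, $\T_2(n,\kappa;a)$ or $\T_3(a)$.
\end{enumerate}
\item\label{tm3} In the remaining cases $B$ is wild.
\end{enumerate}
\end{theorem}

Now let $\Bbbk=\C$, let $W\subset\mathrm{GL}(\h)$, $\h\neq0$, be a finite complex reflection
group, and let $H_c$ be the rational Cherednik algebra of $W$ at $t=0$ with an arbitrary
parameter $c$, see \cite{EG}. It contains the central subalgebra
$P=\C[\h]^W\otimes\C[\h^*]^W$, and the {\em restricted rational Cherednik algebra} is
$\overline{H}_c=H_c/P_+H_c$. By \cite[Proposition~4.3]{Go} the simple $\overline{H}_c$-modules
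$L(\chi)$ are indexed by the irreducible characters $\chi$ of $W$. The blocks of
$\overline{H}_c$ therefore divide these characters into classes, the {\em Calogero--Moser
families}. For a family $\mathcal{F}$ denote by $B_{\mathcal{F}}$ its block and set
$s(\mathcal{F})=\sum_{\chi\in\mathcal{F}}\chi(1)$.

\begin{theorem}\label{tcher}
\begin{enumerate}[(1)]
\item $B_{\mathcal{F}}$ is of finite type if and only if $s(\mathcal{F})=1$. It is then a matrix
algebra over $\C$.
\item $B_{\mathcal{F}}$ is tame if and only if $s(\mathcal{F})=2$. It is then Morita equivalent to
\begin{enumerate}[(a)]
\item $\C[u,v]/(u^2,v^2)$, if $\mathcal{F}$ consists of one character of degree $2$;
\item the trivial extension of the Kronecker algebra, if $\mathcal{F}$ consists of two linear
characters.
\end{enumerate}
\item $B_{\mathcal{F}}$ is wild if and only if $s(\mathcal{F})\geq3$.
\end{enumerate}
\end{theorem}

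For example, if $W$ is a symmetric group and $c\neq0$, then each family has one element by
\cite[Section~6]{Go}, and tame blocks occur exactly for the partitions $(2,1)$ and $(2,2)$.
The blocks which correspond to smooth points of the Calogero--Moser space are matrix algebras
over commutative algebras, see \cite[5.3]{Go}. For the other blocks much less is known, see
\cite{Th,BR}, and we have not found an earlier determination of the representation type.

For commutative $\Lambda$ Theorem~\ref{tmain} reduces to a part of the classification in
\cite{Dr1}. The closest non-commutative results concern particular families. For reduced
enveloping algebras of reductive Lie algebras the blocks of finite and tame type were found in
\cite{GP}, following \cite{BG}, and the restricted Lie algebras with tame principal block were
classified in \cite{FS}. In general it was known that a tame self-injective algebra with
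finitely generated cohomology has complexity at most $2$, see \cite{Fa,BS,FW}. We use this
bound, so our task is to decide what happens in complexity $2$.

The main step is the case $d=2$, which is treated in Section~\ref{s2}. There the order is given
by mesh relations, as in \cite{RV}, and we study its quotient by one parameter through a minimal
over-order, a technique which goes back to \cite{DK}. The finite-dimensional algebra $C$ that
controls this quotient is an analogue of the algebra attached to a non-commutative quadric in
\cite{SV}. In Section~\ref{s3} the general case is reduced to $d\leq2$ by the method of
\cite{Av}. Theorem~\ref{tcher} is proved in Section~\ref{s4}. As in \cite{GP,DM}, we examine
there a commutative centralizer subalgebra of the block.

Theorem~\ref{tmain} says what a tame block looks like, but in a given family of orders one still
has to locate the tame blocks. We do this only for the restricted rational Cherednik algebras.
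For the other fibres of $H_c$ over $P$ we show that only the series \eqref{ser1} can occur.

\section{Representation type of the fibres of orders of dimension at most two}\label{s2}

Paths are composed from right to left. By \cite{Dr2} every finite-dimensional algebra is of
finite, tame or wild type. We will establish wildness with the following criterion.
\begin{itemize}
\item[(W)] Suppose that a Galois covering of an algebra $A$ is given by a quiver with relations,
and that its Tits form is negative on some finitely supported dimension vector. Then $A$ is wild.
\end{itemize}
Indeed, the corresponding variety of representations has larger dimension than the group acting
on it. Hence the covering is not tame by \cite{Pe}, and so $A$ is wild by
\cite[Proposition~2]{DS}.

We begin with some facts which hold for all $d$. Let $\Lambda$ be a non-singular order and
$B=\Lambda/\m\Lambda$. If an idempotent $e\in\Lambda$ is central modulo $\m\Lambda$, then
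$e\Lambda(1-e)=\m e\Lambda(1-e)$, so $e\Lambda(1-e)=0$, and likewise $(1-e)\Lambda e=0$.
Thus the blocks of $B$ are the fibres of the blocks of $\Lambda$, and we may assume that
$\Lambda$ is connected and basic. Let $J=\rad\Lambda$, let $e_i$ be a complete set of primitive
orthogonal idempotents, $S_i$ the simple modules, and $Q$ the quiver of $\Lambda$. Let $E$ be
the linear span of $t_1,\dots,t_d$. For a subspace $L\subset E$ set $\Lambda_L=\Lambda/L\Lambda$.
The lemma of Rees gives
\begin{equation}\label{rees}
\Ext^{j+\dim L}_\Lambda(S_i,\Lambda)\cong\Ext^j_{\Lambda_L}(S_i,\Lambda_L),\qquad j\in\Z.
\end{equation}
For $L=E$ we see that $B$ is self-injective and that $\Ext^j_\Lambda(S_i,\Lambda)=0$ for
$j\neq d$. Moreover, $\Ext^d_\Lambda(S_i,\Lambda)$ is the simple right module at the vertex
$\sigma i$, where the permutation $\sigma$ is defined by $\mathrm{soc}(Be_{\sigma i})\cong S_i$.

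Lift a Frobenius form of $B$ to an $R$-linear map $\lambda:\Lambda\to R$. The pairing
$\lambda(uv)$ is perfect, so $\lambda(uv)=\lambda(v\,\nu(u))$ for an $R$-algebra automorphism
$\nu$ of $\Lambda$, and $\nu(e_i)$ is conjugate to $e_{\sigma i}$. Since $\nu$ fixes $R$, we get
\begin{equation}\label{sig}
fe_i\in J^m\iff fe_{\sigma i}\in J^m\qquad(f\in R).
\end{equation}

\begin{theorem}\label{ttwo}
Let $\Lambda$ be connected and basic, with $d\leq 2$.
\begin{enumerate}[(i)]
\item\label{t2.1} If $d\leq1$, or if $d=2$ and $\m\not\subset J^2$, then $B$ is a Nakayama algebra.
\item\label{t2.2} If $d=2$ and $\m\subset J^2$, then $B$ is of infinite type, and one of the
following holds:
\begin{enumerate}[(a)]
\item $B/\rad^3B$ is wild;
\item for some $f\in E$ the algebra $\Lambda/f\Lambda$ is isomorphic to one of the orders $\N$ in
\eqref{ser1}--\eqref{ser3}, and $B$ belongs to the corresponding series;
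\item $\operatorname{char}\Bbbk=2$, and $B$ is isomorphic to $\T_2(2,1;1)$ or to $\T_1(2;1,1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof requires several lemmas, in all of which $d=2$. Let $A_{ij}$ be the number of arrows
$i\to j$ in $Q$, and write $t(a)$ for the target of an arrow $a$.

\begin{lemma}\label{lres}
The minimal projective resolution of $S_i$ has the form
\begin{equation}\label{res}
0\longrightarrow\Lambda e_{\sigma i}\xrightarrow{\ \partial_2=(\cdot a^*)\ }
\bigoplus_{a}\Lambda e_{t(a)}\xrightarrow{\ \partial_1=(\cdot a)\ }\Lambda e_i,
\end{equation}
where $a$ runs over the arrows starting at $i$, and the elements
$a^*\in e_{\sigma i}Je_{t(a)}$ form a basis of $e_{\sigma i}(J/J^2)$. The matrix $A$ is
irreducible, $A_{ij}=A_{j,\sigma i}$, and there is a $\sigma$-invariant vector $\delta$ of
positive integers with $A\delta=A^{T}\delta=2\delta$.
\end{lemma}

\begin{proof}
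The functor $\Hom_\Lambda(-,\Lambda)$ turns the minimal resolution of $S_i$ into the minimal
resolution of the simple right module at $\sigma i$. This gives \eqref{res}, the statement on
the $a^*$, and $A_{ij}=A_{j,\sigma i}$. In particular $A_{\sigma i,\sigma j}=A_{ij}$. The ranks
$\rho_i$ of the $R$-modules $\Lambda e_i$ satisfy $\rho_i+\rho_{\sigma i}=\sum_jA_{ij}\rho_j$.
Let $\delta$ be the sum of the translates of $\rho$ under the group generated by $\sigma$. Then
$A\delta=2\delta$, and $A^T\delta=2\delta$ because $A_{ij}=A_{j,\sigma i}$. The numbers
$\delta_iA_{ij}\delta_j$ form a flow on $Q$ which is balanced at each vertex. As $Q$ is
connected, it is therefore strongly connected.
\end{proof}

By \eqref{res}, $\Lambda$ is the completed path algebra of $Q$ modulo the relations
$\sum_a a^*a$, one for each vertex $i$. Let $r_i$ be the quadratic part of this relation and set
$\Pi=\Bbbk Q/(r_i)$. Since the $r_i$ are linearly independent, the natural map
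$\Pi_m\to J^m/J^{m+1}$ is bijective for $m\leq3$.

The grading defines a covering of $\Pi$ with vertices $(i,m)$, $m\in\Z$. Choosing bases of arrows
level by level with the help of $a\mapsto a^*$, we identify this covering with the mesh category
of $\Z\Delta$, where $\Delta$ is the separated quiver of $Q$. The adjacency matrix of $\Delta$ has
the positive eigenvector $(\delta,\delta)$ with eigenvalue $2$, so all components of $\Delta$ are
extended Dynkin. We recall two facts about mesh categories, see \cite[I.5]{Ha} and
\cite[2.3]{Ri}. For a Dynkin quiver all sufficiently long paths are zero. For an extended Dynkin
quiver every finite part of the mesh category can be placed in the preprojective component, where
the source maps are injective. In particular, no non-zero element of $\Pi$ is annihilated on the
left by all arrows.

\begin{lemma}\label{lord}
Let $m\in\{1,2\}$ and $f\in R\cap J^m$. If $fe_i\in J^{m+1}$ for some $i$, then $f\in J^{m+1}$.
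\end{lemma}

\begin{proof}
The class $\bar f\in\Pi_m$ commutes with the idempotents and the arrows, so it is central in
$\Pi$. The set $X=\{i:\bar fe_i=0\}$ is non-empty, and it is $\sigma$-stable by \eqref{sig}. Put
$e=\sum_{i\in X}e_i$. Then $\Pi/\Pi e\Pi$ is the mesh algebra of the full subquiver $Q'$ on the
complement of $X$. The matrix $A'$ of $Q'$ is a proper principal submatrix of the irreducible
matrix $A$, so its spectral radius is less than $2$. Its transpose is the product of $A'$ and a
permutation matrix commuting with $A'$. Hence $A'$ is normal and has norm less than $2$. So the
separated quiver of $Q'$ is a union of Dynkin quivers, and $\Pi/\Pi e\Pi$ is finite-dimensional.
The left ideal $\Pi\bar f$ is a cyclic module over this algebra. If it were non-zero, its
component of highest degree would be annihilated by all arrows. Thus $\bar f=0$.
\end{proof}

\begin{lemma}\label{lcube}
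If $\m\subset J^3$, then $B/\rad^3B$ is wild.
\end{lemma}

\begin{proof}
We have $B/\rad^3B\cong\Pi/\Pi_{\geq3}$. In the covering place the dimension vectors $\delta$,
$2\delta$, $\delta$ on the levels $0$, $1$, $2$. With $\|\delta\|^2=\sum_i\delta_i^2$, the
vertices contribute $6\|\delta\|^2$ to the Tits form, the arrows contribute $-8\|\delta\|^2$, and
the relations contribute $\|\delta\|^2$. The sum is negative, and (W) applies.
\end{proof}

In the remaining lemmas we assume that $\m\subset J^2$. Let $f\in E\setminus J^3$ and complete it
to a basis $f,g$ of $E$. By Lemma~\ref{lord}, $fe_i\notin J^3$ for all $i$. The algebra
$\Gamma=\Lambda/f\Lambda$ is free over $\Bbbk[[g]]$. Let $\n$ be its radical, and set
\begin{displaymath}
U=\n/\n^2=J/J^2,\qquad \Gamma'=\{u\in\Gamma[g^{-1}]:\ \n u\subset\Gamma\}.
\end{displaymath}

\begin{lemma}\label{linv}
The set $\Gamma'$ is an algebra, and $\n$ is an invertible ideal of it. The algebra
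$C=\Gamma'/\n$ has a basis consisting of the $e_i$ and of elements $c_i\in e_iCe_{\sigma i}$, one
for each vertex.
\end{lemma}

\begin{proof}
The form $\lambda$ and the automorphism $\nu$ pass to $\Gamma[g^{-1}]$. For a $\nu$-stable full
$\Bbbk[[g]]$-lattice $M$ let $M^\sharp$ be the dual lattice with respect to $\lambda(uv)$. It is
the same on the left and on the right, and $M^{\sharp\sharp}=M$. If $M$ is a $\Gamma$-bimodule,
then each of the conditions $Mu\subset\Gamma$ and $uM\subset\Gamma$ is equivalent to
$u\in M^\sharp$. So $\Gamma'=\n^\sharp$, and $\dim\Gamma'/\Gamma$ is the number of vertices. Note
that $\Lambda^{\mathrm{op}}$ satisfies the same assumptions and leads to the same set $\Gamma'$.

Multiplication by $f$ on the complex \eqref{res} is null-homotopic. Thus there are maps $h_0$ and
$h_1$ with
\begin{displaymath}
\partial_1h_0=f,\qquad h_0\partial_1+\partial_2h_1=f,\qquad h_1\partial_2=f.
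\end{displaymath}
Then $\partial_2h_1h_0=0$, so $h_1h_0=0$. Let $f_a\in e_{t(a)}\Lambda e_{\sigma i}$ be the
components of $h_1$, so that
\begin{equation}\label{fa}
fe_{\sigma i}=\sum_a a^*f_a .
\end{equation}
All $f_a$ lie in $J$, because $f\in J^2$ and the $a^*$ are independent modulo $J^2$. The module
$\n e_i$ is the quotient of the middle term of \eqref{res} by the images of $\partial_2$ and
$h_0$. Hence $h_1$ induces a homomorphism $\n e_i\to\n e_{\sigma i}$ with $a\mapsto f_a$. It is
the right multiplication by some $c_i\in e_i\Gamma'e_{\sigma i}$.

Suppose that $c_i\in\Gamma$, and lift it to $\tilde c\in e_i\Lambda e_{\sigma i}$. Then
$f_a=a\tilde c+fw_a$ for some $w_a\in\Lambda$. As $\sum a^*a=0$, equation \eqref{fa} gives
$e_{\sigma i}=\sum a^*w_a\in J$, which is false. So the $c_i$ form a basis of $\Gamma'/\Gamma$.
It follows that $\n\Gamma'\subset\n$, so that $\Gamma'=\{u:\n u\subset\n\}$ is an algebra. By
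symmetry also $\Gamma'\n\subset\n$.

We claim that $U$ is a faithful right $C$-module. Its annihilator is spanned by elements of the
form $\alpha e_i+\beta c_i$, with $\alpha\beta=0$ unless $\sigma i=i$. For such an element
$\alpha a+\beta f_a\in J^2$ for all arrows $a$ starting at $i$. If $\beta\neq0$, then \eqref{fa}
and $\sum a^*a=0$ give $fe_{\sigma i}\in J^3$, which is not the case. So $\beta=0$, and then
$\alpha=0$.

Finally, let $\mathfrak{b}=(\n^2)^\sharp$, which is a $\Gamma'$-bimodule. By the claim,
\begin{displaymath}
(\mathfrak{b}\n)^\sharp=\{v:\ \n v\subset\mathfrak{b}^\sharp\}=\{v:\ \n v\subset\n^2\}=\n .
\end{displaymath}
Hence $\mathfrak{b}\n=\Gamma'$, and $\n\mathfrak{b}=\Gamma'$ by symmetry.
\end{proof}

Consequently $U$ is an invertible $C$-bimodule, and $\n^m/\n^{m+1}\cong U^{\otimes_C m}$. The
algebra $C$ has one direct factor for each $\sigma$-orbit. For an orbit of length $1$ this factor
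is $\Bbbk\times\Bbbk$ or $\Bbbk[\varepsilon]/(\varepsilon^2)$. For an orbit of length $2$ it is
$M_2(\Bbbk)$, or both products $c_ic_{\sigma i}$ vanish. For a longer orbit
$c_ic_{\sigma i}\in e_iCe_{\sigma^2i}=0$. The bimodule $U$ permutes the blocks of $C$ and takes
semisimple blocks to semisimple ones. Since $U$ is the space of arrows of the connected quiver
$Q$, there are only two possibilities:
\begin{itemize}
\item $C$ is semisimple, and we call $f$ {\em nodal};
\item the $c_i$, changed by multiples of $e_i$ where $\sigma i=i$, form a basis of $\rad C$, and
$\rad^2C=0$. Then we call $f$ {\em degenerate}.
\end{itemize}
Let $C_0\subset C$ be the span of the $e_i$, and denote by $\Rel_f(i)$ the kernel of the map
\begin{displaymath}
(U\otimes_{C_0}U)e_i\longrightarrow(U\otimes_CU)e_i=(\n^2/\n^3)e_i .
\end{displaymath}
It has a basis of two elements. One is $r_i$, which ends at $\sigma i$. The other represents
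$fe_i$ modulo $J^3$ and ends at $i$.

\begin{lemma}\label{lnodal}
If $f$ is nodal, then $\Gamma$ is one of the orders $\N$ in \eqref{ser1}--\eqref{ser3}, and $B$
belongs to the corresponding series.
\end{lemma}

\begin{proof}
Let $V_p$, $p\in I$, be the simple $C$-modules. Let $\iota$ interchange the two simple modules of
each factor $\Bbbk\times\Bbbk$ and fix the simple module of each factor $M_2(\Bbbk)$. As $U$ is
invertible, $U\cong\bigoplus_p\Hom(V_p,V_{\pi p})$ for a permutation $\pi$. Lifting $C$ and $U$ to
$\Gamma'$ we obtain a homomorphism $\widetilde{\N}\to\Gamma'$. It is bijective on the associated
graded algebras, and so it is an isomorphism. Since $\Gamma$ is the preimage of $C_0$, we get
$\Gamma\cong\N(I,\pi,\iota)$. The group generated by $\pi$ and $\iota$ is transitive on $I$,
because $Q$ is connected.

The kernel of $C\otimes_{C_0}C\to C$ is isomorphic to $\bigoplus_p\Hom(V_p,V_{\iota p})$, as one
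checks for $\Bbbk\times\Bbbk$ and for $M_2(\Bbbk)$. Hence
\begin{displaymath}
\bigoplus_i\Rel_f(i)\cong\bigoplus_p\Hom(V_p,V_{\pi\iota\pi p}).
\end{displaymath}
Every element of $\Rel_f(i)$ ends in the $\sigma$-orbit of $i$, so
$\pi\iota\pi p\in\{p,\iota p\}$. For $\varphi=\iota\pi$ this says that
$\varphi^2p\in\{p,\iota p\}$. The set $I'=\{p:\varphi^2p\neq p\}$ is stable under $\varphi$. It is
also stable under $\iota$, which agrees with $\varphi^2$ on it. So $I'$ is empty or equal to $I$.

If $I'=I$, then $\iota=\varphi^2$, the permutation $\varphi$ is a cycle of length $4$, and we are
in the case \eqref{ser3}. If $I'$ is empty, then $\iota\pi\iota=\pi^{-1}$. Then $\iota$ permutes
the $\pi$-orbits, so there are at most two of them. Two orbits give \eqref{ser1}, and one orbit
gives \eqref{ser2}.

The element $g$ is central in $\Gamma'$, is not a zero divisor, and lies in $\n^2$. Thus
$g=\sum_\Theta u_\Theta\omega_\Theta^{m_\Theta}$ with units $u_\Theta\in\Bbbk[[\omega_\Theta]]$
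and $m_\Theta|\Theta|\geq2$. Replacing each $u_\Theta$ by its constant term multiplies $g$ by an
element of $1+\n$, and so does not change $g\Gamma$. Rescaling one summand of $U$ in each
$\pi$-orbit defines an automorphism of $\Gamma$, by which these constants can be made equal
to~$1$. Since $B=\Gamma/g\Gamma$, the lemma follows.
\end{proof}

By a {\em monomial} we mean a non-zero element $w'\otimes w$ of $U\otimes_{C_0}U$ with
$w\in e_jUe_i$ and $w'\in e_lUe_j$ for some vertices $i,j,l$.

\begin{lemma}\label{ldeg}
Let $f$ be degenerate. There are commuting permutations $\xi$, $\eta$ of the vertices with
$\xi^2=1$, and a basis of $U$ consisting of arrows $x_i:i\to\xi i$ and $y_i:i\to\eta i$, such that
$\Rel_f(i)$ is spanned by
\begin{equation}\label{rel}
x_{\xi i}x_i\qquad\text{and}\qquad y_{\xi i}x_i-\gamma_ix_{\eta i}y_i,
\qquad\text{where }\gamma_i\neq0.
\end{equation}
The only monomials in $\Rel_f(i)$ are the multiples of $x_{\xi i}x_i$. If, in addition,
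$g\in J^3$, then $B/\rad^3B$ is wild.
\end{lemma}

\begin{proof}
Now $C$ is basic, so the invertible bimodule $U$ is free on one generator $y$ with
$yu=\alpha(u)y$ for an automorphism $\alpha$ of $C$. We may assume that $\alpha(e_i)=e_{\eta i}$
for a permutation $\eta$. Then $\alpha(c_i)$ is a non-zero multiple of $c_{\eta i}$, and $\eta$
commutes with $\sigma$. Put $\varepsilon=\sum_ic_i$, $y_i=ye_i$, $x_i=\varepsilon ye_i$ and
$\xi=\sigma^{-1}\eta$. The space $(U\otimes_CU)e_i$ has the basis $y^2e_i$, $\varepsilon y^2e_i$,
and \eqref{rel} follows from $\rad^2C=0$.

A combination of the elements \eqref{rel} which involves the second one is a tensor of rank two.
This proves the statement on monomials. The relation $r_i$ has rank two by Lemma~\ref{lres}, so it
involves the second element. Comparing end points we get $\sigma=\xi\eta$, and hence $\xi^2=1$.

Let $g\in J^3$. Then $B/\rad^3B=\Gamma/\n^3$ is given by the relations \eqref{rel} and all paths of
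length $3$. It has a Galois covering with vertices $(j,m)\in\Z^2$ and arrows
$y:(j,m)\to(j,m+1)$ and $x:(j,m)\to(j+1,m+1)$. The quadratic relations go from $(j,m)$ to
$(j+1,m+2)$ and to $(j+2,m+2)$. Consider the dimension vector
\begin{displaymath}
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
m=0& &2&4&4&2& \\
m=1&1&3&5&5&3&1\\
m=2& &2&2&2& &
\end{array}
\end{displaymath}
The vertices contribute $40+70+12$ to the Tits form, the arrows $-96-44$, and the relations $16$.
The sum is $-2$, and (W) applies.
\end{proof}

\begin{lemma}\label{lpencil}
Suppose that $E\cap J^3=0$ and that all non-zero elements of $E$ are degenerate. Then
$\operatorname{char}\Bbbk=2$, and $B$ is isomorphic to $\T_2(2,1;1)$ or to $\T_1(2;1,1)$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma~\ref{ldeg} for $f$, and let $z_i$ be the arrows which play the role of
the $x_i$ for $g$. By Lemma~\ref{lord}, the elements $fe_i$ and $ge_i$ are independent modulo
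$J^3$. So $\Rel_f(i)\neq\Rel_g(i)$ for all $i$.

Assume that $z_i$ is proportional to $x_i$ for some $i$. Then $z_{\xi i}$ is not proportional to
$x_{\xi i}$, since otherwise $\Rel_f(i)=\Rel_g(i)$. Both arrows go from $\xi i$ to $i$, so $\xi$
and $\eta$ agree at one vertex. They generate a transitive abelian group, and therefore
$\xi=\eta$. Subtracting from $r_i$ a suitable multiple of $z_{\xi i}z_i$, we obtain an element
$x_{\xi i}(\alpha y_i+\beta x_i)$ of $\Rel_g(i)$ with $\alpha\neq0$. It is a monomial which is not
proportional to $z_{\xi i}z_i$, contrary to Lemma~\ref{ldeg}.

Thus the $x_i$ and $z_i$ form a basis of $U$, and $z_i$ ends at $\eta i$. Omitting indices,
$\Rel_f(i)$ lies in the span of $xx$, $zx$, $xz$, and $\Rel_g(i)$ lies in the span of $zz$, $zx$,
$xz$. Hence, up to a scalar,
\begin{displaymath}
r_i=z_{\xi i}x_i-\gamma_ix_{\eta i}z_i
\end{displaymath}
for some new constants $\gamma_i\neq0$. In $\Pi_2$ we have $\bar fe_i=u_ix^2e_i$ and
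$\bar ge_i=v_iz^2e_i$ with non-zero scalars $u_i$, $v_i$. In particular $\rad^3B=0$, and $B$ is
given by the relations $x^2=z^2=r_i=0$.

The space $\Rel_{f+g}(i)$ is spanned by $r_i$ and $u_ixx+v_izz$. If $\xi\neq\eta$, these two
elements end at different vertices, and the space contains no monomial. If $\xi=\eta$, then
$u_ixx+v_izz+\mu r_i$ is a monomial exactly when $u_iv_i+\gamma_i\mu^2=0$. For
$\operatorname{char}\Bbbk\neq2$ this gives two non-proportional monomials. Since $f+g$ is
degenerate, we conclude that $\xi=\eta$ and $\operatorname{char}\Bbbk=2$. So $Q$ has one or two
vertices.

The paths $x^kz^le_i$ form a basis of $\Pi$. Commuting $\bar f$ with $x$ gives $u_{\xi i}=u_i$, and
commuting it with $z$ gives $u_{\eta i}=u_i\gamma_i\gamma_{\xi i}$. Hence
$\gamma_i\gamma_{\xi i}=1$. If there is one vertex, then $\gamma=1$, and
$B=\Bbbk\langle x,z\rangle/(x^2,z^2,xz+zx)=\T_2(2,1;1)$. If there are two vertices $0$ and $1$, we
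rescale $z_0$ to get $\gamma_0=\gamma_1=1$. Then $u=x_0+z_1$ and $v=z_0+x_1$ satisfy
$uv=vu=u^2+v^2=0$, and $B\cong\T_1(2;1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ttwo}.]
For $d=0$ the algebra $B$ is semisimple. For $d=1$ the duality used in Lemma~\ref{lres} gives
$Je_i\cong\Lambda e_{\sigma i}$, so $Q$ is an oriented cycle. Let $d=2$ and $f\in\m\setminus J^2$.
By Lemma~\ref{lord} each $fe_i$ is a loop of $Q$, and the quiver of $B$ is contained in the quiver
with matrix $A-1$. This is an irreducible non-negative integer matrix of spectral radius $1$, that
is the matrix of an oriented cycle. We have proved \eqref{t2.1}.

Let $d=2$ and $\m\subset J^2$. The separated quiver of $B$ is $\Delta$, so $B$ is of infinite type.
If $E\subset J^3$, then (a) holds by Lemma~\ref{lcube}. If some element of $E\setminus J^3$ is
nodal, then (b) holds by Lemma~\ref{lnodal}. Otherwise all these elements are degenerate. Then (a)
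holds by Lemma~\ref{ldeg} if $\dim(E\cap J^3)=1$, and (c) holds by Lemma~\ref{lpencil} if
$E\cap J^3=0$.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{s3}

We may assume that $\Lambda$ is connected and basic, with fibre $B$. Put $S=B/\rad B$. We first
recall the cohomology operators, see \cite{Gu}, \cite[Sections~1 and 7]{Ei} and \cite{Av}. They
are constructed there for commutative rings, but the construction uses only that
$t_1,\dots,t_d$ is a regular sequence of central elements.

Let $F$ be the minimal projective resolution of $S$ over $\Lambda$. For a subspace $L\subset E$
let $\Bbbk[L]$ be the algebra of polynomial functions on $L$, with the linear functions in
degree~$2$. A system of higher homotopies for $t_1,\dots,t_d$ on $F$ defines a $\Bbbk[E]$-linear
differential on the free module of finite rank
$\mathcal{K}=\Hom_\Lambda(F,S)\otimes\Bbbk[E]$. It restricts to a system of higher homotopies for
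a basis of $L$, and the Shamash resolution gives
\begin{equation}\label{sham}
H^*(\mathcal{K}\otimes_{\Bbbk[E]}\Bbbk[L])\cong\Ext^*_{\Lambda_L}(S,S).
\end{equation}
In particular $\Ext^*_B(S,S)$ is a finitely generated $\Bbbk[E]$-module. Its support
$V\subset E$ is a cone of dimension $\cx B$. The linear functions act through the classes in
$HH^2(B)$ defined by the extension $\Lambda/\m^2\Lambda\to B$, compare \cite[Section~7]{SS}. Thus
the self-injective algebra $B$ has finitely generated cohomology over a noetherian subalgebra of
its Hochschild cohomology. By \cite[Theorem~4.1]{BS}, see also \cite{FW}, such an algebra is wild
if its complexity is at least~$3$.

\begin{lemma}\label{lred}
If $\cx B\leq r\leq d$, then there is a subspace $L\subset E$ of codimension $r$ such that
$\Lambda_L$ is a non-singular order of dimension $r$. Its fibre is $B$.
\end{lemma}

\begin{proof}
Choose $L$ of codimension $r$ with $L\cap V=0$. Factor out the linear equations of $L$ from
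$\mathcal{K}$ one at a time. The long exact sequences show that the finitely generated
$\Bbbk[L]$-module \eqref{sham} is supported in $L\cap V$. So it is finite-dimensional, and
$\Lambda_L$ has finite global dimension. By \eqref{rees},
$\Ext^j_{\Lambda_L}(S_i,\Lambda_L)$ is non-zero only for $j=r$. Hence each $S_i$ has projective
dimension $r$ over $\Lambda_L$.
\end{proof}

{\bf The case $\cx B\leq1$.} By Lemma~\ref{lred} we may assume that $d\leq1$. By
Theorem~\ref{ttwo}\eqref{t2.1}, $B$ is a Nakayama algebra, and so it is of finite type.

{\bf The case $\cx B=2$.} Here $d\geq\dim V=2$, and by Lemma~\ref{lred} we may assume that $d=2$.
A Nakayama algebra has complexity at most $1$, so Theorem~\ref{ttwo}\eqref{t2.2} applies. Thus $B$
is of infinite type, and either $B/\rad^3B$ is wild, or $B$ belongs to one of the series
\eqref{ser1}--\eqref{ser3}.

{\bf The case $\cx B\geq3$.} As we have seen, $B$ is wild.

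These three cases give Theorem~\ref{tmain}\eqref{tm1} and the implications
(a)$\Rightarrow$(b)$\Rightarrow$(c) of Theorem~\ref{tmain}\eqref{tm2}. Conversely, let $B$ belong
to one of the series. It is a quotient of a nodal order $\N$, and the finite-dimensional modules
over a nodal order form a tame category by \cite{Dr3}, see also \cite{BD}. So $B$ is not wild. It
has the same quiver as $\N$, in which some vertex is the source of at least two arrows. Hence $B$
is not a Nakayama algebra, and it is of infinite type by Theorem~\ref{tmain}\eqref{tm1}. This
proves (c)$\Rightarrow$(a). Theorem~\ref{tmain}\eqref{tm3} now follows from \cite{Dr2}.

\section{The case of rational Cherednik algebras}\label{s4}

The algebra $H_c$ has a commutative centralizer subalgebra, and this restricts the list of
Theorem~\ref{tmain}.

\begin{proposition}\label{pcomm}
Let $\operatorname{char}\Bbbk\neq2$, and let $\Lambda$ be a connected non-singular order of
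dimension $d\geq1$ whose fibre $B$ is not wild. Suppose that $e\in\Lambda$ is an idempotent such
that $\OO=e\Lambda e$ is commutative and local, and $\Lambda\cong\End_{\OO}(\Lambda e)$. Then there
is a hyperplane $L\subset E$ such that $\OO/L\OO$ is isomorphic to $\Bbbk[[u]]$ or to
$\Bbbk[[u,v]]/(uv)$. If $B$ is tame, then it is Morita equivalent to some $\T_1(n;a,b)$.
\end{proposition}

\begin{proof}
If $B$ is of finite type, use Lemma~\ref{lred} with $r=1$. The quiver of $\Lambda_L$ is an oriented
cycle, so $\OO/L\OO\cong\Bbbk[[u]]$.

Let $B$ be tame. By Lemma~\ref{lred} and Theorem~\ref{ttwo}\eqref{t2.2} there is a hyperplane $L$
such that $\Lambda_L$ is Morita equivalent to one of the orders $\N$. The idempotent $e$ is
primitive, so $\OO/L\OO$ is the local algebra of $\N$ at some vertex. Suppose that this vertex comes
from a fixed point of $\iota$. Then $\OO/L\OO\cong\Bbbk[[u]]$, and $\OO$ is regular. The maximal
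Cohen--Macaulay $\OO$-module $\Lambda e$ is then free, so $\Lambda$ has only one simple module. But
a fixed point of $\iota$ gives two. Hence the vertex comes from a pair $p\neq\iota p$. If $p$ and
$\iota p$ were in the same $\pi$-orbit, then the paths from $p$ to $\iota p$ and back would be
non-commuting elements of $\OO/L\OO$. So there are two orbits, we are in the case \eqref{ser1}, and
$\OO/L\OO\cong\Bbbk[[u,v]]/(uv)$.
\end{proof}

From now on $\Bbbk=\C$ and $d=2\dim\h$. Let $e\in\C W$ be the idempotent of the trivial character,
and let $\mathcal{Z}$ be the center of $H_c$. We need the following facts from
\cite[Theorems~1.3, 1.5 and 3.1, Lemma~3.5, Proposition~4.15]{EG}. Multiplication identifies $H_c$
with $\C[\h^*]\otimes\C W\otimes\C[\h]$, so $H_c$ is free over $P$. It is a filtered deformation of
$\C[\h\oplus\h^*]\rtimes W$, so its global dimension is at most $d$. The algebra $\mathcal{Z}$ is a
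normal domain, it is isomorphic to $eH_ce$, and $H_c\cong\End_{\mathcal{Z}}(H_ce)$.

Let $\mathfrak{p}$ be a maximal ideal of $P$, and let $R$ be the completion of $P$ at
$\mathfrak{p}$. The blocks of $R\otimes_PH_c$ are the algebras
$\Lambda=\OO\otimes_{\mathcal{Z}}H_c$, where $\OO$ is the completion of $\mathcal{Z}$ at a maximal
ideal over $\mathfrak{p}$. They satisfy the assumptions on $\Lambda$ and $e$ in
Proposition~\ref{pcomm}, and $\OO$ is a normal domain. In particular, {\em every tame block of
$H_c/\mathfrak{p}H_c$ is Morita equivalent to some $\T_1(n;a,b)$.}

We now take $\mathfrak{p}=P_+$ and fix a family $\mathcal{F}$. Let $\Lambda$ and $\OO$ correspond
to $B=B_{\mathcal{F}}$, and set
\begin{displaymath}
Z=eBe=\OO/\m\OO,\qquad N=\dim Z .
\end{displaymath}
The algebra $H_c$ is graded, with $\h$, $W$ and $\h^*$ in degrees $1$, $0$ and $-1$. For
$t_1,\dots,t_d$ we take fundamental invariants, so each $t_i$ is homogeneous of non-zero degree.
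There are finitely many maximal ideals of $\mathcal{Z}$ over $P_+$. Hence each of them is graded,
$\C^*$ acts on $\OO$, and $Z$ is graded. The algebra $B$ is symmetric by \cite{BGS}, so $Z$ is a
local Gorenstein algebra.

The next lemma is known, see \cite[Theorem~5.6]{Go} for smooth points and \cite{BR} in general.

\begin{lemma}\label{lchar}
The graded dimension of $Z$ is $\sum_{\chi\in\mathcal{F}}f_\chi(q)f_\chi(q^{-1})$, where $f_\chi$
is the graded multiplicity of $\chi^*$ in the coinvariant algebra of $\C[\h^*]$. In particular,
$N=\sum_{\chi\in\mathcal{F}}\chi(1)^2$, and the socle of $Z$ has degree $0$.
\end{lemma}

\begin{proof}
The degree filtration of the coinvariant algebra of $\C[\h]$ induces a filtration of
$\overline{H}_ce$ by baby Verma modules. The baby Verma module of $\chi$ occurs in it with graded
multiplicity $f_\chi(q^{-1})$, and its $W$-invariants have graded dimension $f_\chi(q)$. This gives
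the formula, and $f_\chi(1)=\chi(1)$. The formula is symmetric under $q\mapsto q^{-1}$, which
determines the degree of the socle.
\end{proof}

\begin{lemma}\label{lzero}
Suppose that $Z$ is concentrated in degree $0$. If $\OO$ is regular, then $N=1$. If $B$ is not
wild, then $N\leq2$.
\end{lemma}

\begin{proof}
Choose a minimal system of homogeneous generators of the maximal ideal of $\OO$, and write $\OO$ as
a quotient of the power series ring in these variables. The variables of non-zero degree vanish in
$Z$. Conversely, each $t_i$ lies in the ideal which they generate. So they generate $\m\OO$, and
$Z$ is the quotient of $\OO$ by these variables.

If $\OO$ is regular, then $Z$ is a power series ring of finite dimension over $\C$, so $N=1$.
Suppose that $\OO$ is not regular and that $B$ is not wild. By Proposition~\ref{pcomm} there is a
hyperplane $L$ with $\OO/L\OO\cong\C[[u,v]]/(uv)$. So there are $d+1$ variables and one equation
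$\Phi$. At most one variable has degree $0$, since $Z$ is finite-dimensional. At most $d$ variables
have non-zero degree, since they generate $\m\OO$. Hence we can write
\begin{displaymath}
\OO=\C[[w,t_1,\dots,t_d]]/(\Phi),\qquad\deg w=0,
\end{displaymath}
and $\Phi(w,0)$ has order $N$. The ideal $(\Phi)$ is $\C^*$-stable, so it contains the component
of degree $0$ of $\Phi$. This component agrees with $\Phi$ at $t=0$, and so it generates the ideal.
We may thus assume that $\Phi$ has degree $0$, and then it contains no term $wt_i$. Therefore the
quadratic part of the equation of $\OO/L\OO$ has the form $\alpha w^2+\beta g^2$, where $g$ spans
$E/L$. It is non-degenerate, so $\alpha\neq0$, which means that $N=2$.
\end{proof}

\begin{lemma}\label{lnonzero}
If $Z$ is not concentrated in degree $0$ and $B$ is not wild, then $\mathcal{F}$ consists of one
character of degree $2$.
\end{lemma}

\begin{proof}
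By Lemma~\ref{lchar}, $Z$ has elements of positive and of negative degree. By
Proposition~\ref{pcomm} it is generated by two elements. So it has homogeneous generators $u$, $v$
with $\deg u>0>\deg v$, and it is a quotient of the local ring of a node. The quadratic parts of
its relations form a graded subspace $K$ of the span of $u^2$, $uv$, $v^2$. This subspace contains
a non-degenerate form, and it is spanned by monomials, since these three have different degrees.

Suppose that $uv\in K$. Then in $Z$ the element $uv$ is a combination of longer monomials of the
same degree. None of them is a power of $u$ or of $v$, so $uv\in uv\rad Z$ and $uv=0$. This is
impossible, because the socle of $Z$ has degree $0$. Hence $u^2,v^2\in K$ and $uv\notin K$, so that
$\rad^3Z=0$ and $N=4$. By Lemma~\ref{lchar}, $\mathcal{F}$ contains a non-linear character, as
otherwise $Z$ would lie in degree $0$. Now $\sum\chi(1)^2=4$ gives the statement.
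\end{proof}

\begin{proof}[Proof of Theorem~\ref{tcher}.]
If $B$ is not wild, then $s(\mathcal{F})\leq2$ by Lemmas~\ref{lchar}, \ref{lzero} and
\ref{lnonzero}. It remains to describe $B$ when $s(\mathcal{F})\leq2$.

{\bf $\mathcal{F}$ consists of one character.} Then $\Lambda$ is Morita equivalent to $\OO$, and
$B$ is Morita equivalent to $Z$. In particular, $\OO$ is regular. If the character is linear, then
$Z=\C$. If it has degree $2$, then $N=4$, and by Lemma~\ref{lzero} the algebra $Z$ is not
concentrated in degree $0$. So it has generators of both signs. A local Gorenstein $\C$-algebra of
dimension $4$ which is not generated by one element is isomorphic to
$\C[u,v]/(u^2,v^2)\cong\T_1(1;2,2)$, which is tame.

{\bf $\mathcal{F}$ consists of two linear characters.} Then $N=2$. Let $e_0=e$, and let $e_1$ be a
primitive idempotent of $\Lambda$ which belongs to the other simple module $L(\psi)$. This module
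contains the character $\psi$. Hence the non-zero $\OO$-module $e_1\Lambda e$ is a direct summand
of $e_\psi\Lambda e$, where $e_\psi\in\C W$ is the idempotent of $\psi$. Since
$H_ce\cong\C[\h^*]\otimes\C[\h]$, both $e_\psi H_ce$ and $eH_ce$ have rank $|W|$ over $P$. So
$e_\psi H_ce$ has rank one over $\mathcal{Z}$, and $e_1\Lambda e$ has rank one over $\OO$. It
follows that all four modules
\begin{displaymath}
e_i\Lambda e_j\cong\Hom_{\OO}(e_j\Lambda e,e_i\Lambda e)
\end{displaymath}
have rank one over $\OO$, and so rank $2$ over $R$. Thus all Cartan invariants of $B$ are equal
to~$2$.

As $B$ is symmetric, each indecomposable projective module has the same simple module as top and
as socle, with two copies of the other simple module in between. The radical of $e_iBe_i$ is the
socle of $Be_i$, so the quiver has no loops. Hence the basic algebra of $B$ has two arrows in each
direction, and the cube of its radical is zero. The symmetrizing form identifies $e_0Be_1$ with the
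dual of $e_1Be_0$. So the basic algebra is the trivial extension of the Kronecker algebra. This is
the tame algebra $\T_1(2;1,1)$, and the proof is complete.
\end{proof}

\end{document}
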